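\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\States}{States}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\ma}{\mathbf a}
\newcommand{\md}{\mathbf d}
\newcommand{\mk}{\mathbf u}

\title[Large deviations and the multispecies ASEP on a ring]{Stationary large deviations and the weakly asymmetric multispecies exclusion process on a ring}
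\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the multispecies asymmetric simple exclusion process (ASEP) on a ring of $N$ sites, neighboring particles exchange places at rate $1$ or $t$, according to their species. Large deviations of its stationary distribution were obtained by Gabrielli for $t=0$. In this article we determine them in the weakly asymmetric regime $t=e^{-E/N}$, for any number of species. For an alphabet of $n$ letters, we express the exponential order of every stationary probability as the maximum of an explicit action with $\binom{n-1}{2}$ degrees of freedom. The resulting rate function solves the Hamilton--Jacobi equation of macroscopic fluctuation theory. We then prove an estimate which is uniform in $n$, and use it to obtain a large deviation principle for the stationary permuton when all $N$ particles are distinct. For two species of particles we solve the variational problem in terms of two differential equations.
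\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The asymmetric simple exclusion process (ASEP) is one of the few systems out of equilibrium whose free energy can be computed. Here the free energy is the large deviation rate function of the density profile in the stationary state. For one species of particles between two reservoirs, it was found by Derrida, Lebowitz and Speer \cite{DLS}, and for weak asymmetry by Enaud and Derrida \cite{ED}; see also \cite{BGL}. Weak asymmetry is the regime of macroscopic fluctuation theory \cite{MFT}, which predicts that the rate function solves a Hamilton--Jacobi equation. With one species on a ring, the rate function is local and does not depend on the asymmetry \cite{BFG}. With several species this is no longer so. To our knowledge, the rate function under weak asymmetry was not known even for two species.

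In this article we find it for any number of species. Theorem~\ref{main1} gives the exponential order of each stationary probability, and a large deviation principle for the density profiles. Theorem~\ref{main2} treats the process in which all particles are distinct, where the state is a permutation and the profile is a permuton. We also show that the rate function solves the Hamilton--Jacobi equation (Theorem~\ref{thm:HJ}), and we reduce the case of two species to a pair of differential equations (Theorem~\ref{thm:two}).

The closest earlier result is due to Gabrielli \cite{Gab}, who treated the totally asymmetric case $t=0$. He obtained a variational formula for any number of species, and solved it for two. His proof applies the contraction principle to the deterministic queueing map of Angel and of Ferrari and Martin \cite{FM}. He also suggested deriving the rate function from the matrix product solution of \cite{DJLS}, which is the route that we take for $t$ near $1$. For the symmetric multispecies process, the rate function with reservoirs was computed by Vanicat \cite{Van}, and dynamical large deviations were studied in \cite{CRW}. We use the exact stationary distribution found by Prolhac, Evans and Mallick \cite{PEM}, in the form given by Martin \cite{Martin} and in \cite{CMW-MLQ}. The idea of reading a matrix product as a sum over paths, and then optimizing the path, appears in \cite{ED} and in \cite{GI}. On a closed segment, the stationary distribution for distinct particles is the Mallows measure, whose limit shape and large deviations are known \cite{Starr, SW, Muk}. Theorem~\ref{main2} is the counterpart of these results on the ring, where the process is not reversible.

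\begin{remark}
Our results concern the stationary distribution. We do not prove a dynamical large deviation principle, or identify our rate function with a minimal dynamical cost. We prove that the optimal path is unique only for two species. See Problems~\ref{prob1} and~\ref{prob2}.
\end{remark}

\section{The weakly asymmetric ASEP on a ring}

We begin with the process and its macroscopic observables.

\begin{defn}
Let $m=(m_1,\dots,m_n)$ be positive integers with sum $N\ge3$, and let $0<t<1$. Let $\States(m)$ be the set of words $\eta=\eta_1\cdots\eta_N$ in which each letter $a\in\{1,\dots,n\}$ occurs $m_a$ times. Positions are read modulo $N$. The \emph{multispecies ASEP} is the Markov chain on $\States(m)$ that exchanges $\eta_i$ and $\eta_{i+1}$ at rate $1$ if $\eta_i>\eta_{i+1}$, and at rate $t$ if $\eta_i<\eta_{i+1}$. We write $\pi$ for its stationary distribution.
\end{defn}

We regard the letter $n$ as a hole, so there are $n-1$ species of particles. If we merge consecutive letters, we obtain the ASEP on a smaller alphabet. Hence merging takes $\pi$ to the stationary distribution of the smaller process. For $n=2$ that distribution is uniform.

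Throughout the paper we fix $E>0$ and set
\[
t=e^{-E/N}.
\]

\begin{defn}
Let $\T=\R/\Z$. A \emph{profile} is a measurable function $\rho=(\rho_1,\dots,\rho_n)$ from $\T$ to the probability vectors of length $n$. Its \emph{mass} is $\bar\rho=\int\rho\,dx$. The set $\cP_n$ of profiles is compact and metrizable in the weak topology. Let $\cP_n^+$ be the set of profiles with all $\bar\rho_a>0$, and let $\cP_n(r)$ be the set of profiles of mass $r$. The profile $\rho^\eta$ of a word is given by $\rho^\eta_a(x)=\mathbf 1\{\eta_i=a\}$ for $x\in(\frac{i-1}N,\frac iN]$.
\end{defn}

For a probability vector $r$ we write $H(r)=-\sum_a r_a\log r_a$ and
\[
\kappa(r)=\sum_{j=1}^{n-1}H(r_1+\dots+r_j,\ r_{j+1}+\dots+r_n).
\]
All large deviation principles below have speed $N$.

\section{Probabilities for the multispecies ASEP using an action}

In this section we define an action, and state our formula for the stationary probabilities. The coordinates of the action are indexed by
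\[
\cI=\{(j,d): 1\le d\le j\le n-2\},\qquad D=|\cI|=\binom{n-1}{2}.
\]

\begin{defn}[Columns]
A \emph{column} is a sequence $c=(c_1,\dots,c_{n-1})$ with $c_j\in\{1,\dots,j\}\cup\{*\}$, such that $c_{j+1}\le c_j$ whenever neither entry is $*$. Its \emph{type} is $c_{n-1}$, where $*$ is read as $n$. Let $\cC$ be the set of columns, and $\cC_a$ the set of those of type $a$.

The \emph{straight} column of type $a$ has $c_j=*$ for $j<a$ and $c_j=a$ for $j\ge a$. The straight column of type $n$ is called \emph{empty}.
\end{defn}

\begin{defn}[Displacement and weight]\label{def:weight}
The \emph{displacement} $\Delta(c)\in\Z^\cI$ of a column is
\[
\Delta_{jd}(c)=\mathbf 1\{c_j=d\}-\mathbf 1\{c_{j+1}=d\}.
\]
Its \emph{weight} at $h\in[0,\infty)^\cI$ is
\[
w_c(h)=\prod_{(j,d):\ \Delta_{jd}(c)=-1}\bigl(1-e^{-Eh_{jd}}\bigr)
\prod_{(j,d):\ c_{j+1}\ne *,\ c_{j+1}>d}e^{-Eh_{jd}}.
\]
For $p\in\R^\cI$ we set
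\[
A_a(h,p)=\sum_{c\in\cC_a}w_c(h)\,e^{p\cdot\Delta(c)}.
\]
\end{defn}

Straight columns have displacement $0$ and positive weight, so $A_a>0$.

\begin{example}\label{ex:3}
For $n=3$ there are five columns and one coordinate, and
\[
A_1=1+(1-e^{-Eh})e^{-p},\qquad A_2=e^{-Eh},\qquad A_3=1+e^p.
\]
\end{example}

\begin{example}
For $n=4$, write $k_0,k_1,k_2$ for the values of $e^{-Eh}$, and $y_0,y_1,y_2$ for those of $e^{p}$, at the indices $(1,1),(2,1),(2,2)$. Put $\phi_1=1+(1-k_0)/y_0$, $\phi_2=k_0$ and $\phi_*=1+y_0$. Then
\begin{align*}
A_1&=\phi_1+(1-k_1)y_1^{-1}(y_2\phi_2+\phi_*), & A_3&=k_1k_2\phi_*,\\
A_2&=k_1\bigl(\phi_2+(1-k_2)y_2^{-1}\phi_*\bigr), & A_4&=y_1\phi_1+y_2\phi_2+\phi_*.
\end{align*}
\end{example}

\begin{defn}[The action]
For a probability vector $r$, and for $h\in[0,\infty)^\cI$ and $v\in\R^\cI$, let
\[
L(r,h,v)=\inf_{p\in\R^\cI}\Bigl\{\sum_{a=1}^n r_a\log A_a(h,p)-p\cdot v\Bigr\}\in[-\infty,\infty).
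\]
For a profile $\rho$, let
\begin{equation}\label{eq:W}
W(\rho)=\sup_h\int_\T L\bigl(\rho(x),h(x),h'(x)\bigr)\,dx,
\end{equation}
where $h$ ranges over the Lipschitz functions from $\T$ to $[0,\infty)^\cI$.
\end{defn}

Taking $h=0$ shows that $W\ge0$, and taking $p=0$ shows that $W\le\log|\cC|$. We can now state our first main result.

\begin{thm}\label{main1}
Fix $n\ge2$.
\begin{enumerate}
\item Let $\eta^N$ be words of lengths $N\to\infty$ whose profiles converge to $\rho\in\cP_n^+$. Then
\[
\lim\frac1N\log\pi(\eta^N)=W(\rho)-\kappa(\bar\rho).
\]
The function $W$ is continuous on $\cP_n^+$.
\item Suppose that $m/N\to r$, with all $r_a>0$. Under $\pi$, the profile $\rho^\eta$ satisfies a large deviation principle on $\cP_n$ with rate function
\[
V(\rho)=\int_\T\sum_{a=1}^n\rho_a\log\rho_a\,dx-W(\rho)+\kappa(r)\qquad(\rho\in\cP_n(r)),
\]
and $V=+\infty$ outside $\cP_n(r)$. Moreover, $V$ vanishes only at the constant profile $r$.
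\end{enumerate}
\end{thm}

\section{Probabilities for distinct particles using permutons}

We now let $n=N$, so that the states are the permutations $w\in S_N$. The number of degrees of freedom in \eqref{eq:W} then diverges, but we will see that the exponential asymptotics still have a limit.

\begin{defn}
A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals. Permutons form a compact space in the weak topology. The permuton $\mu^w$ of $w\in S_N$ has density $N$ on the squares $(\frac{i-1}N,\frac iN]\times(\frac{w_i-1}N,\frac{w_i}N]$. We set $\Ent(\mu)=\iint f\log f$ if $\mu$ has a density $f$, and $\Ent(\mu)=+\infty$ otherwise.
\end{defn}

\begin{defn}
For a permuton $\mu$ and $n\ge2$, define the profile $\rho^{\mu,n}$ by
\[
\rho_a^{\mu,n}(x)\,dx=\mu\bigl(dx\times(\tfrac{a-1}n,\tfrac an]\bigr),
\]
and let
\[
U_n(\mu)=W(\rho^{\mu,n})-\kappa(\tfrac1n,\dots,\tfrac1n)+\log n.
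\]
\end{defn}

Our second main result is as follows.

\begin{thm}\label{main2}
The functions $U_n$ converge to a continuous function $U$ on the space of permutons, and $|U-U_n|\le E/(2n)$. We have
\[
\lim_{N\to\infty}\ \max_{w\in S_N}\Bigl|\frac1N\log\bigl(N!\,\pi(w)\bigr)-U(\mu^w)\Bigr|=0.
\]
Under $\pi$, the permuton $\mu^w$ satisfies a large deviation principle with rate function $\Ent-U$. This function vanishes only at Lebesgue measure.
\end{thm}

For the Mallows measure, the role of $U$ is played by an affine function of the inversion density.

\section{Multiline queues and the results of Martin}

The proofs start from the following way to sample $\pi$. Let $M_j=m_1+\dots+m_j$ and $[k]=1+t+\dots+t^{k-1}$.

\begin{defn}\label{def:MLQ}
Take $n-1$ rows of $N$ sites on a cylinder. Independently for each $j$, place $M_j$ balls uniformly at random in row $j$. Label every ball of row $1$ by $1$. Once row $j$ is labeled, label row $j+1$ by doing the following for $d=1,\dots,j$ in turn.
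\begin{enumerate}
\item Each ball labeled $d$ in row $j$ that has an unlabeled ball directly beneath it gives that ball the label $d$.
\item The other balls labeled $d$ in row $j$ are processed one at a time. If $K$ balls of row $j+1$ are still unlabeled, the current ball gives the label $d$ to the $k$th of them to its right, in cyclic order, with probability $t^{k-1}/[K]$.
\end{enumerate}
The balls of row $j+1$ that remain unlabeled receive the label $j+1$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{Martin}; see also \cite{CMW-MLQ}}]\label{thm:Martin}
Row $n-1$, with its empty sites read as $n$, has distribution $\pi$.
\end{thm}

Martin allows the balls with a given label to be processed in any order. The order above, with vertical pairings first, is the one used in \cite{CMW-MLQ}.

\section{The proofs of Theorem \ref{main1} and Theorem \ref{main2}}

The argument has four steps.

\begin{enumerate}
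\item We write $\pi(\eta)$ as a sum over closed paths in $\Z_{\ge0}^\cI$, with the weights of Definition~\ref{def:weight}; see Proposition~\ref{prop:paths}.
\item We bound this sum above and below by the action; see Lemmas~\ref{lem:upper} and~\ref{lem:lower}. The lower bound needs care, because the weights vanish on the boundary and the paths must close exactly. This proves Theorem~\ref{main1}.
\item We show that exchanging two consecutive labels changes a stationary probability by a factor between $t$ and $1/t$; see Lemma~\ref{lem:harnack}.
\item We use this to compare $N$ letters with $n$ letters, which proves Theorem~\ref{main2}.
\end{enumerate}

\subsection{A sum over closed paths}

The formula in this subsection is a version of the matrix product solution of \cite{PEM, Martin}. We derive it in the form that we need. Define operators on $\ell^2(\Z_{\ge0})$ whose only nonzero entries are
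\[
\ma_{k,k+1}=1,\qquad \md_{k,k-1}=1-t^k,\qquad \mk_{k,k}=t^k.
\]
They are bounded, $\mk$ is trace class, and
\begin{equation}\label{eq:rel}
\ma\md=t\,\md\ma+(1-t),\qquad \ma\mk=t\,\mk\ma.
\end{equation}
The next proof carries one letter around a trace, a technique used for the two-species ASEP in \cite[Section 6]{CMW-CRT}.

\begin{lemma}\label{lem:trace}
Let $A$ and $S$ be disjoint sets of sites with $e=|S|-|A|\ge1$. Let the elements of $A$ choose elements of $S$ as in step (2) of Definition~\ref{def:MLQ}. For $B\subset S$ with $|B|=|A|$, the probability that $B$ is the chosen set equals
\[
(1-t^e)\tr(X_1\cdots X_N),
\]
where $X_i$ is $\ma$ for $i\in A$, $\md$ for $i\in B$, $\mk$ for $i\in S\setminus B$, and the identity otherwise.
\end{lemma}

\begin{proof}
We use induction on $|A|$. If $A$ is empty, the claim is $\tr\mk^e=1/(1-t^e)$. Otherwise, rotate the product so that it reads $\ma Y$, where $\ma$ belongs to the first element of $A$ to be processed. For $b\in B$, let $k(b)$ be the rank of $b$ in $S$, counted from that element. Let $Y_b$ be obtained from $Y$ by deleting the factor at $b$. By \eqref{eq:rel},
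\[
\ma Y=t^{|S|}\,Y\ma+(1-t)\sum_{b\in B}t^{k(b)-1}Y_b.
\]
Taking traces gives $\tr(\ma Y)=\sum_{b\in B}t^{k(b)-1}\tr(Y_b)/[|S|]$. The probabilities satisfy the same recurrence.
\end{proof}

\begin{defn}
A \emph{closed path} over $\eta$ consists of columns $c^i\in\cC_{\eta_i}$ for $1\le i\le N$, and points $Q^0,\dots,Q^N\in\Z_{\ge0}^\cI$, such that $Q^i=Q^{i-1}+\Delta(c^i)$ and $Q^N=Q^0$. Its weight is $\prod_{i=1}^N w_{c^i}(Q^{i-1}/N)$. Let $Z(\eta)$ be the total weight of the closed paths over $\eta$.
\end{defn}

Let $n_{jd}$ be the number of $i$ with $c^i_j=d$. Then $\sum_i\Delta_{jd}(c^i)=n_{jd}-n_{j+1,d}$, and $n_{n-1,d}=m_d$. So the total displacement is zero exactly when
\begin{equation}\label{eq:closed}
n_{jd}=m_d\qquad\text{for all }(j,d)\in\cI.
\end{equation}

\begin{prop}\label{prop:paths}
We have
\[
\pi(\eta)=Z(\eta)\prod_{j=1}^{n-1}\binom N{M_j}^{-1}\prod_{(j,d)\in\cI}\bigl(1-t^{M_{j+1}-M_d}\bigr).
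\]
\end{prop}

\begin{proof}
Record the outcome of Definition~\ref{def:MLQ} column by column, writing $*$ for an empty site. Step (1) forces $c_{j+1}\le c_j$ when both sites hold balls. So an outcome is a sequence of columns satisfying \eqref{eq:closed}.

Fix such a sequence. Its sets of occupied sites have probability $\prod_j\binom N{M_j}^{-1}$. Given these sets, the probability of its labels is a product over $(j,d)\in\cI$ of probabilities of the kind in Lemma~\ref{lem:trace}. In the factor for $(j,d)$:
\begin{itemize}
\item $A$ consists of the columns with $\Delta_{jd}=1$;
\item $B$ consists of the columns with $\Delta_{jd}=-1$;
\item $S\setminus B$ consists of the $M_{j+1}-M_d$ columns with $c_{j+1}\ne*$ and $c_{j+1}>d$.
\end{itemize}
Expand each trace as a sum over the coordinate $Q_{jd}$. Since $t^k=e^{-Ek/N}$, the product of the matrix entries is the weight of a closed path. Now sum over the sequences and apply Theorem~\ref{thm:Martin}.
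\end{proof}

\subsection{Upper and lower bounds}

We use a dual form of $L$:
\begin{equation}\label{eq:dual}
L(r,h,v)=\max_\nu\ \sum_{c\in\cC}\nu_c\log\frac{r_{\type(c)}\,w_c(h)}{\nu_c}.
\end{equation}
Here $\nu\ge0$ satisfies $\sum_{c\in\cC_a}\nu_c=r_a$ and $\sum_c\nu_c\Delta(c)=v$. Terms with $\nu_c=0$ are zero, and an empty maximum is $-\infty$. To prove \eqref{eq:dual}, write each $r_a\log A_a(h,p)$ as a maximum by the Gibbs variational principle. Then exchange the infimum over $p$ with the maximum over $\nu$. The minimax theorem applies, since the expression is affine in $p$ and is concave in $\nu$ on a compact convex set.

Call a pair of functions $(\nu,h)$ on $\T$ \emph{admissible} if $\nu\ge0$ is measurable, $h\ge0$ is Lipschitz, and almost everywhere
\[
\sum_{c\in\cC_a}\nu_c=\rho_a,\qquad \sum_c\nu_c\Delta(c)=h'.
\]
By \eqref{eq:dual} and measurable selection, $W(\rho)$ is the supremum over admissible pairs of
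\[
\mathcal S(\nu,h)=\int_\T\sum_c\nu_c\log\frac{\rho_{\type(c)}}{\nu_c}\,dx+\int_\T\sum_c\nu_c\log w_c(h)\,dx.
\]

In the next two lemmas, $\eta=\eta^N$ and $\rho$ are as in Theorem~\ref{main1}(1). We cut $\T$ into arcs $J_k=(\frac{k-1}K,\frac kK]$, and assign site $i$ to the arc containing $i/N$. We write $\rho_{k,a}$ for the average of $\rho_a$ on $J_k$. Inequalities between vectors are coordinatewise.

\begin{lemma}\label{lem:upper}
We have $\limsup\frac1N\log Z(\eta)\le W(\rho)$.
\end{lemma}

\begin{proof}
We first discard the paths that start far from the origin. Choose $\delta>0$ so that all $m_a\ge\delta N$ for large $N$. In a closed path, $M_{j+1}-M_d\ge\delta N$ columns carry the factor $t^{Q_{jd}}$. We always have $Q^i_{jd}\ge Q^0_{jd}-N$, and all factors are at most $1$. So the weight of the path is at most
\[
\prod_{(j,d)\in\cI}\exp\bigl(-\delta E\,(Q^0_{jd}-N)_+\bigr).
\]
The paths with some $Q^0_{jd}>RN$ therefore contribute at most $(CN)^D|\cC|^Ne^{-\delta E(R-1)N}$, for a constant $C$. Fix $R$ so large that this tends to $0$. The straight columns with $Q=0$ show that $Z(\eta)\ge1$, so we may ignore these paths.

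Group the remaining paths by $Q^0$ and by the numbers $N_{k,c}$ of sites in $J_k$ that carry the column $c$. There are polynomially many groups, so it suffices to bound the heaviest one. Pass to a subsequence that realizes the upper limit, and along which $Q^0/N\to y$ and $KN_{k,c}/N\to\nu_{k,c}$. Then $\sum_{c\in\cC_a}\nu_{k,c}=\rho_{k,a}$. For $x\in J_k$ and $c\in\cC_a$, set
\[
\nu_c(x)=\rho_a(x)\,\frac{\nu_{k,c}}{\rho_{k,a}},\qquad g(x)=y+\int_0^x\sum_c\nu_c\Delta(c),
\]
where $0/0=0$. At the endpoints of the arcs, $g$ is the limit of $Q/N$. So $g$ is periodic, and is nonnegative at those points. Each coordinate of $g$ is $1$-Lipschitz.

Put $h=g+3/K$. Then $h\ge2/K$, and $(\nu,h)$ is admissible. For large $N$, every path in the group satisfies
\[
Q^{i-1}/N\le h(x)\le Q^{i-1}/N+6/K
\]
whenever $i$ and $x$ lie in the same arc. It follows that $w_c(Q^{i-1}/N)\le e^{6ED/K}w_c(h(x))$. Take logarithms and average over $x\in J_k$ with weight $\nu_c(x)$; if $\nu_{k,c}=0$, use $w_c\le1$ instead. We find that the logarithm of the weight of the path is at most
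\[
N\int_\T\sum_c\nu_c\log w_c(h)\,dx+\frac{6ED}{K}N+o(N).
\]
The number of paths in the group is at most a product of multinomial coefficients. By Stirling's formula, the logarithm of that product is $N\int\sum_c\nu_c\log(\rho_{\type(c)}/\nu_c)+o(N)$. So the upper limit is at most $\mathcal S(\nu,h)+6ED/K$. Now let $K\to\infty$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\liminf\frac1N\log Z(\eta)\ge W(\rho)$.
\end{lemma}

\begin{proof}
Let $(\nu,h)$ be admissible, with $\mathcal S(\nu,h)>-\infty$. Let $\nu^{\rm st}$ put mass $\rho_a$ on the straight column of type $a$. For $0<\varepsilon<1$, set
\[
\nu^\varepsilon=(1-\varepsilon)\nu+\varepsilon\nu^{\rm st},\qquad
h^\varepsilon=(1-\varepsilon)h+\varepsilon(\|h\|_\infty+1).
\]
This pair is admissible, $h^\varepsilon\ge h+\varepsilon$, and $h^\varepsilon\to h$ uniformly as $\varepsilon\to0$. Straight columns have no factors $1-e^{-Eh}$, so the contribution of these factors to $\mathcal S$ does not decrease. The other terms converge by dominated convergence. Hence $\liminf_{\varepsilon\to0}\mathcal S(\nu^\varepsilon,h^\varepsilon)\ge\mathcal S(\nu,h)$. We may therefore assume that $h\ge\varepsilon$, and that $\int\nu_c>0$ for the empty column $c$.

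Fix $K\ge6/\varepsilon$, and let $\nu_{k,c}$ be the average of $\nu_c$ on $J_k$. Choose nonnegative integers $N_{k,c}=N\nu_{k,c}/K+o(N)$ such that $\sum_{c\in\cC_a}N_{k,c}$ is the number of letters $a$ of $\eta$ in $J_k$. Consider all sequences of columns $c^i\in\cC_{\eta_i}$ with these counts. By Stirling's formula and the log-sum inequality, their number is at least
\begin{equation}\label{eq:count}
\exp\Bigl(N\int_\T\sum_c\nu_c\log\frac{\rho_{\type(c)}}{\nu_c}\,dx+o(N)\Bigr).
\end{equation}

Since $h$ is periodic, their total displacement is $o(N)$, and so $n_{jd}=m_d+o(N)$. We repair each sequence so that \eqref{eq:closed} holds.
\begin{itemize}
\item If $n_{jd}>m_d$, replace $n_{jd}-m_d$ entries $d$ in row $j$ by $*$.
\item If $n_{jd}<m_d$, write $d$ in row $j$ of $m_d-n_{jd}$ empty columns, using different columns for different $(j,d)$.
\end{itemize}
There are enough empty columns, because their number has order $N$. Both operations produce columns, and they preserve types because $j\le n-2$. Only $o(N)$ columns change, so each result arises from $e^{o(N)}$ sequences. Thus the number of distinct repaired sequences also satisfies the bound \eqref{eq:count}.

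Start each of them at $Q^0=\lfloor Nh(0)\rfloor$. If $i$ and $x$ lie in the same arc, then $\|Q^{i-1}/N-h(x)\|_\infty\le2/K+o(1)$. In particular $Q^i/N\ge\varepsilon/2$ for large $N$, and we have a closed path. Each $\log w_c$ is bounded and Lipschitz on $[\varepsilon/2,\|h\|_\infty+1]^\cI$. So the logarithm of the weight of the path is at least
\[
N\int_\T\sum_c\nu_c\log w_c(h)\,dx-\frac{C}{K}N-o(N),
\]
where $C$ does not depend on $K$. Combining this with \eqref{eq:count}, and letting $K\to\infty$, gives the lower bound $\mathcal S(\nu,h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In Proposition~\ref{prop:paths}, the binomial coefficients contribute $e^{-N\kappa(\bar\rho)+o(N)}$, and the last product has a positive limit. So the limit in (1) follows from Lemmas~\ref{lem:upper} and~\ref{lem:lower}.

Let $\rho^k\to\rho$ in $\cP_n^+$. By what we have proved, there is a word $\eta^k$, of length $N_k\ge k$, whose profile is within $1/k$ of $\rho^k$, and for which $N_k^{-1}\log\pi(\eta^k)$ is within $1/k$ of $W(\rho^k)-\kappa(\bar\rho^k)$. Applying the limit in (1) to these words shows that $W(\rho^k)\to W(\rho)$.

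Now suppose that $m/N\to r$. By (1) and compactness,
\begin{equation}\label{eq:uniform}
\max_{\eta\in\States(m)}\Bigl|\frac1N\log\pi(\eta)-W(\rho^\eta)+\kappa(r)\Bigr|\longrightarrow0.
\end{equation}
The set $\States(m)$ has $e^{NH(r)+o(N)}$ elements. Under the uniform measure on it, $\rho^\eta$ satisfies the standard large deviation principle, with rate $H(r)+\int\sum_a\rho_a\log\rho_a$ on $\cP_n(r)$. By \eqref{eq:uniform}, $\pi$ is the tilt of this measure by a bounded continuous function of $\rho^\eta$, up to a uniform factor $e^{o(N)}$. Varadhan's lemma \cite[Section 4.3]{DZ} gives the large deviation principle in (2).

Finally, merge the letters $1,\dots,j$, and also the letters $j+1,\dots,n$. The resulting measure is uniform. By the contraction principle, $V(\rho)=0$ forces $\rho_1+\dots+\rho_j$ to be constant for every $j$. Since $V$ has a zero on the compact space $\cP_n$, that zero is $r$.
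\end{proof}

\subsection{Exchanging consecutive labels}

The following estimate does not depend on the number of species. It reflects the fact that the order of two consecutive labels is decided when they interact, which is also used in \cite{AAV}.

\begin{lemma}\label{lem:harnack}
Let $w\in S_N$, and let $\sigma w$ be obtained by exchanging the labels $j$ and $j+1$. Then
\[
t\le\frac{\pi(\sigma w)}{\pi(w)}\le\frac1t.
\]
\end{lemma}

\begin{proof}
Let $R=\max_w\pi(\sigma w)/\pi(w)$. Since $\sigma$ is an involution, it suffices to prove that $R\le1/t$. Write $w^i$ for the result of exchanging positions $i$ and $i+1$, and $q(w,i)$ for the rate of this move. Stationarity says that
\begin{equation}\label{eq:balance}
\pi(w)\sum_iq(w,i)=\sum_i\pi(w^i)\,q(w^i,i).
\end{equation}
We always have $(\sigma w)^i=\sigma(w^i)$. We also have $q(\sigma w,i)=q(w,i)$, unless $\{w_i,w_{i+1}\}=\{j,j+1\}$.

Suppose that $w$ attains $R$, and that $j$ and $j+1$ are not neighbors in $w$. Comparing \eqref{eq:balance} for $w$ and $\sigma w$ shows that the ratio at $w$ is an average, with positive weights, of the ratios at the $w^i$. So every $w^i$ attains $R$. By moving $j$ toward $j+1$, we reach a maximizer $w$ in which they occupy neighboring positions $i_0$ and $i_0+1$. Since $N\ge3$, there is only one such $i_0$.

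Put $\lambda=q(w,i_0)$, $\lambda'=q(\sigma w,i_0)$ and $q_0=\sum_{i\ne i_0}q(w,i)$. Then $\{\lambda,\lambda'\}=\{1,t\}$ and $w^{i_0}=\sigma w$. For $i\neq i_0$, the term on the right of \eqref{eq:balance} for $\sigma w$ is at most $R$ times the corresponding term for $w$. After dividing by $\pi(w)$, we obtain
\[
(q_0+\lambda')R-\lambda\le R\,(q_0+\lambda-\lambda'R).
\]
That is, $\lambda'R(1+R)\le\lambda(1+R)$. Hence $R\le\lambda/\lambda'\le1/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $n$. Given $w\in S_N$, define $\eta_i=\lceil nw_i/N\rceil$. The numbers $m_a$ are then $\lfloor N/n\rfloor$ or $\lceil N/n\rceil$. There are $\prod_a m_a!$ permutations that give the same word $\eta$, and their probabilities sum to $\pi(\eta)$. Any two of them differ by at most $\sum_a\binom{m_a}2\le N^2/(2n)$ exchanges of consecutive labels. By Lemma~\ref{lem:harnack},
\begin{equation}\label{eq:compare}
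\Bigl|\log\bigl(N!\,\pi(w)\bigr)-\log\bigl(|\States(m)|\,\pi(\eta)\bigr)\Bigr|\le\frac{EN}{2n}.
\end{equation}

Suppose that $\mu^{w^N}\to\mu$; every permuton is such a limit. The profiles of the corresponding words converge to $\rho^{\mu,n}$. By \eqref{eq:compare} and Theorem~\ref{main1}, every limit point of $\frac1N\log(N!\,\pi(w^N))$ is within $E/(2n)$ of $U_n(\mu)$. This holds for every $n$. So both sequences converge to a common limit $U(\mu)$, and $|U(\mu)-U_n(\mu)|\le E/(2n)$.

The map $\mu\mapsto\rho^{\mu,n}$ is continuous, because permutons give no mass to horizontal lines. Thus each $U_n$ is continuous, and so is their uniform limit $U$. Uniformity in $w$ follows by compactness.

For a uniform permutation, $\mu^w$ satisfies a large deviation principle with rate $\Ent$ \cite{Tra, KKRW}. Varadhan's lemma then gives the rate $\Ent-U$ under $\pi$. If this rate vanishes at $\mu$, then $V(\rho^{\mu,n})=0$ for every $n$, by contraction. So every $\rho^{\mu,n}$ is constant, and $\mu$ is Lebesgue measure.
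\end{proof}

\section{The Hamilton--Jacobi equation}

We next connect $V$ with macroscopic fluctuation theory. Since $V$ need not be differentiable, we test it from below, as in the notion of solution of Barron and Jensen \cite{BJ}.

\begin{defn}
For $g:\T\to\R^n$, write $\langle g,\rho\rangle=\int\sum_ag_a\rho_a\,dx$. A \emph{test function} has the form $\Phi(\rho)=\varphi(\langle g^1,\rho\rangle,\dots,\langle g^k,\rho\rangle)$, where $\varphi$ and the $g^l$ are smooth. Its \emph{gradient} at $\rho$ is $\sum_l(\partial_l\varphi)\,g^l$.
\end{defn}

\begin{thm}\label{thm:HJ}
Let $V$ be as in Theorem~\ref{main1}(2), and let $\Phi$ be a test function. Suppose that $V-\Phi$ has a unique minimizer $\rho$, and let $f$ be the gradient of $\Phi$ at $\rho$. Then
\[
\int_\T\Bigl[\sum_a\rho_af_a''+\sum_{a<b}\rho_a\rho_b\,(f_a'-f_b')(f_a'-f_b'-E)\Bigr]dx=0.
\]
\end{thm}

\begin{proof}
Let $P_N$ be the probability measure proportional to $\pi(\eta)e^{N\Phi(\rho^\eta)}$. By Theorem~\ref{main1}, $\rho^\eta\to\rho$ in probability under $P_N$.

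We first identify the law $p_i$ of $(\eta_i,\eta_{i+1})$. Put $G=W+\Phi$. By \eqref{eq:uniform} and Varadhan's lemma,
\[
\frac1N\log P_N(\eta)=G(\rho^\eta)-G(\rho)-\int_\T H(\rho)\,dx+o(1),
\]
uniformly in $\eta$. So $P_N$ has entropy $N\int H(\rho)+o(N)$. The $N$ pairs of neighbors cover each site twice, so by Shearer's inequality this entropy is at most $\frac12\sum_iH(p_i)$. Let $p(x)$ be a weak limit point of the functions $x\mapsto p_{\lceil Nx\rceil}$. Both marginals of $p(x)$ equal $\rho(x)$, and concavity of $H$ gives $\int H(p)\ge2\int H(\rho)$. This forces $p(x)=\rho(x)\otimes\rho(x)$ almost everywhere.

Let $\delta_i$ be the change in $N\Phi(\rho^\eta)$ when positions $i$ and $i+1$ are exchanged, and let $q(\eta,i)$ be the rate of this exchange. Stationarity of $\pi$, applied to the function $e^{N\Phi}$, says that
\[
N\sum_iq(\eta,i)\,(e^{\delta_i}-1)
\]
has mean zero under $P_N$. Let $f^\eta$ be the gradient of $\Phi$ at $\rho^\eta$, and put $s_i=(f^\eta_{\eta_i}-f^\eta_{\eta_{i+1}})'(i/N)$. Taylor's formula gives $\delta_i=s_i/N+O(N^{-3})$. So the displayed quantity equals
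\[
\sum_is_i+\frac1N\sum_i\Bigl(\tfrac12s_i^2-E\,s_i\,\mathbf 1\{\eta_i<\eta_{i+1}\}\Bigr)+O(N^{-1}).
\]
Summation by parts shows that $\sum_is_i=\langle (f^\eta)'',\rho^\eta\rangle$. The functions $f^\eta$ are bounded in $C^2$, and converge to $f$ in $C^2$ in probability. Taking expectations, and using the limit of the $p_i$, proves the theorem.
\end{proof}

\section{The solution of the variational problem for two species}

In this section $n=3$, so there are first class particles, second class particles and holes.

\begin{thm}\label{thm:two}
Let $\rho\in\cP_3^+$. There is a unique pair of positive Lipschitz functions $\alpha,\beta$ on $\T$ such that, almost everywhere,
\begin{equation}\label{eq:ode}
\frac{\alpha'}E=\rho_2\,\alpha-\rho_1\frac{1-\alpha\beta}{1+\beta},\qquad
\frac{\beta'}E=\rho_3\frac{1-\alpha\beta}{1+\alpha}-\rho_2\,\beta.
\end{equation}
It satisfies $\alpha\beta<1$. The unique maximizer in \eqref{eq:W} is $h=-E^{-1}\log(1-\alpha\beta)$, and
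\[
W(\rho)=\int_\T\Bigl[\rho_1\log(1+\beta)+\rho_3\log(1+\alpha)+\frac{\rho_1(1-\alpha\beta)}{\alpha(1+\beta)}\log(1-\alpha\beta)\Bigr]dx.
\]
\end{thm}

\begin{proof}
Given a continuous $\beta\ge0$, the first equation is linear in $\alpha$. Its unique periodic solution is
\[
\alpha(x)=\int_x^\infty\frac{E\rho_1(y)}{1+\beta(y)}\exp\Bigl(-E\int_x^y\Bigl(\rho_2+\frac{\rho_1\beta}{1+\beta}\Bigr)\Bigr)dy.
\]
This lies in $(0,C]$, where $C=E/(1-e^{-E\bar\rho_2})$, and its Lipschitz constant is bounded independently of $\beta$. The same holds for the second equation, integrated from $-\infty$. We obtain a continuous compact map from the set of continuous pairs with $0\le\alpha,\beta\le C$ to itself. Schauder's theorem gives a positive solution of \eqref{eq:ode}.

Any positive solution satisfies
\begin{equation}\label{eq:prod}
(\alpha\beta)'=E(1-\alpha\beta)\Bigl(\frac{\rho_3\alpha}{1+\alpha}-\frac{\rho_1\beta}{1+\beta}\Bigr).
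\end{equation}
So $1-\alpha\beta$ has constant sign or vanishes identically. Integrating $\alpha'/\alpha$ over $\T$ gives
\[
\int_\T\frac{\rho_1(1-\alpha\beta)}{\alpha(1+\beta)}\,dx=\bar\rho_2>0,
\]
and therefore $\alpha\beta<1$.

By Example~\ref{ex:3}, $L$ is the infimum over $p$ of $\cH(h,p)-pv$, where
\[
\cH(h,p)=\rho_1\log\bigl(1+(1-e^{-Eh})e^{-p}\bigr)-E\rho_2h+\rho_3\log(1+e^p).
\]
This function is concave in $h$, strictly so where $\rho_1>0$. It is convex in $p$, strictly so where $\rho_2<1$ and $h>0$. Put $h=-E^{-1}\log(1-\alpha\beta)$ and $p=\log\alpha$. Then \eqref{eq:prod} and the first equation of \eqref{eq:ode} become
\[
h'=\partial_p\cH(h,p),\qquad p'=-\partial_h\cH(h,p).
\]
For any Lipschitz $\tilde h\ge0$ on $\T$, we have
\begin{align*}
\int L(\rho,\tilde h,\tilde h')&\le\int\bigl(\cH(\tilde h,p)-p\tilde h'\bigr)
\le\int\bigl(\cH(h,p)-p'(\tilde h-h)-p\tilde h'\bigr)\\
&=\int\bigl(\cH(h,p)-ph'\bigr)=\int L(\rho,h,h').
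\end{align*}
So $h$ is a maximizer, and $W(\rho)=\int(\cH(h,p)+p'h)$. Substituting $p'=\alpha'/\alpha$ from \eqref{eq:ode} gives the stated formula.

If $\tilde h$ is also a maximizer, both inequalities are equalities. Then $\tilde h'=\partial_p\cH(\tilde h,p)$ almost everywhere, and $\tilde h=h$ almost everywhere on $\{\rho_1>0\}$. Since $\partial_p\cH$ involves $h$ only through the term with $\rho_1$, we get $\tilde h'=h'$. Hence $\tilde h=h$.

A second positive solution of \eqref{eq:ode} thus gives the same $h$, and some $\tilde p$. Strict convexity gives $\tilde p=p$ almost everywhere on $\{\rho_2<1\}$, while $\tilde p'=p'=E$ on $\{\rho_2=1\}$. So $\tilde p-p$ has derivative zero almost everywhere, and it vanishes somewhere. Therefore $\tilde p=p$, and the two solutions agree.
\end{proof}

\begin{example}
For the constant profile $r$, the solution is $\alpha=r_1/(1-r_1)$ and $\beta=r_3/(1-r_3)$. This gives
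\[
W(r)=r_2\log r_2-(1-r_1)\log(1-r_1)-(1-r_3)\log(1-r_3).
\]
So $V(r)=0$, in agreement with Theorem~\ref{main1}.
\end{example}

Gabrielli \cite{Gab} showed that his rate function for $t=0$ is not convex. The same happens at a finite field.

\begin{cor}
Fix $r=(r_1,r_2,r_3)$ with all $r_a>0$. For sufficiently large $E$, the function $V$ is not convex on $\cP_3(r)$.
\end{cor}

\begin{proof}
Let $\rho^0$ consist of three pure blocks, of the letters $3,1,2$ in this order, and let $\ell=\min(r_1,r_3)$. Take $h$ to be the tent with slopes $\pm\frac12$ and half-width $\ell$, centered where the block of $3$'s meets the block of $1$'s. Then $L=\log2$ on the rising part, $L=\log2+\frac12\log(1-e^{-Eh})$ on the falling part, and $L=0$ elsewhere. So $\liminf_{E\to\infty}W(\rho^0)\ge2\ell\log2$.

Let $\rho^\theta=(1-\theta)\rho^0+\theta r$, and let $p$ be smooth. If $E\theta r_2\ge\|p'\|_\infty$, then $-\int ph'\le E\int\rho_2^\theta h$ for every Lipschitz $h\ge0$. Hence
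\[
W(\rho^\theta)\le\int_\T\bigl[\rho_1^\theta\log(1+e^{-p})+\rho_3^\theta\log(1+e^p)\bigr]dx.
\]
Since $\rho_1^0\rho_3^0=0$, we can choose $p$, and then a small $\theta>0$, so that the right side plus $\int H(\rho^\theta)$ is less than $\ell\log2$. For large $E$ we then have $V(\rho^\theta)>V(\rho^0)$. As $V(r)=0$, this contradicts convexity.
\end{proof}

We close with two questions that our methods leave open.

\begin{problem}\label{prob1}
For $n\ge4$, is the maximizer in \eqref{eq:W} unique for every $\rho\in\cP_n^+$? The proof of Theorem~\ref{thm:two} does not extend directly, because $\log A_a$ need not be concave in $h$.
\end{problem}

\begin{problem}\label{prob2}
Prove that $V(\rho)$ is the least dynamical cost of reaching $\rho$ from the constant profile, and describe the optimal trajectory.
\end{problem}

\end{document}
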